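\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hx}{\hat{x}}
\newcommand{\ps}{\pi^*}
\newcommand{\ent}{\mathsf{h}}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\KL}[2]{\mathsf{KL}(#1\,\|\,#2)}
\newcommand{\FD}[2]{\mathsf{FD}(#1\,\|\,#2)}
\newcommand{\nm}[1]{\|#1\|_{2}}

\title{Stochastic Gradient Langevin Dynamics without the CLT:\\
A Short Proof from Fourth Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Das, Nagaraj and Raj on the convergence
in KL divergence of Stochastic Gradient Langevin Dynamics (SGLD), for smooth
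targets that satisfy a Log-Sobolev Inequality. Their argument controls the
gradient noise by an estimate of Central Limit Theorem (CLT) type, which uses the
mini-batch structure and every moment of the noise. We replace it by one
application of the Cauchy--Schwarz inequality to a posterior variance. The rest
of the proof differentiates entropy along an explicit curve, with no stochastic
calculus and no Fokker--Planck equation. Our bound implies the original one, and
holds for any unbiased noise with a bounded fourth moment. The same lemmas give
their stationarity guarantee, and their trajectory bounds for SGLD and the Random
Batch Method, without a Wasserstein CLT.
\end{abstract}

\noindent\textbf{Keywords:} Langevin Monte Carlo, SGLD, Log-Sobolev Inequality,
Hellinger affinity, Random Batch Method.

\section{Introduction}

Drawing samples from a density $\ps\propto e^{-F}$ on $\R^d$ is a basic step in
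Bayesian inference and scientific computing. The standard first-order method is
Langevin Monte Carlo,
\begin{equation}\tag{LMC}
x_{k+1}=x_k-\eta\nabla F(x_k)+\sqrt{2\eta}\,\epsilon_k,\qquad
\epsilon_k\sim\cN(0,I).
\end{equation}
When exact gradients are too costly, Stochastic Gradient Langevin Dynamics (SGLD)
uses an average of $B$ unbiased estimates instead \citep{WT}. The Random Batch
Method (RBM) does the same for the pairwise forces in Interacting Particle
Dynamics (IPD) \citep{JLL}.

\citet{DNR} showed that this substitution costs little, because the Gaussian
vector $\epsilon_k$ masks the gradient noise. Their main theorem bounds the KL
divergence from SGLD to $\ps$, uniformly in the number of steps, when $F$ is
smooth and $\ps$ satisfies a Log-Sobolev Inequality (LSI). They obtain the masking
from the i.i.d.\ structure of the mini-batch. That structure is not needed. For
\emph{every} centered random vector $U$ and an independent $Z\sim\cN(0,I)$,
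\begin{equation}\label{eq:mask}
\E\big\|\E[U\mid U+Z]\big\|^2\le 2\,\E\|U\|^4 .
\end{equation}
We prove \eqref{eq:mask} in a few lines and build the whole analysis on it.

\subsection{Contributions}

\paragraph{A Short Proof for Smooth SGLD under LSI}
Corollary~\ref{cor:main} is the main theorem of \citet{DNR}, with a slightly
better bound. We keep their outline, which is to differentiate the KL divergence
during one step and to bound a noise error and a discretization error. Each of
these three tasks is done by more elementary means (Table~\ref{tab}). The full
proof is Appendix~\ref{app:main}, which also justifies the exchanges of limits.
It uses none of their lemmas.

\paragraph{Weaker Hypotheses}
Theorem~\ref{thm:main} asks only that the noise be unbiased with a bounded fourth
moment. It need not be subgaussian, nor an i.i.d.\ average. The step size may be
as large as $1/(6L)$, whatever the LSI constant.

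\paragraph{Stationarity and Trajectory Bounds}
Three further theorems of \citet{DNR} follow in a few lines each
(Theorems~\ref{thm:fd} and~\ref{thm:path}). In the two trajectory bounds, the
term that came from the Wasserstein CLT disappears.

\begin{table}[t]
\centering\small
\begin{tabular}{|p{2.6cm}|p{6.3cm}|p{5.4cm}|}
\hline
Task & \citet{DNR} & This paper\\\hline
Noise error & Reduction to one summand, a $\chi^2$ bound, a series over all
moments, a second coarse bound, truncation & Cauchy--Schwarz
(Lemma~\ref{lem:mask})\\\hline
Derivative of KL & Interpolating SDE, conditional Fokker--Planck equation,
integration by parts & Chain rule along a curve (Lemma~\ref{lem:flow})\\\hline
Discretization error & Gradient-norm lemma of \citet{CELSZ} & The score formula
already in Lemma~\ref{lem:flow}\\\hline
Trajectory bounds & Two Wasserstein CLTs, a reverse transport inequality &
Lemma~\ref{lem:mask} and the Gaussian LSI\\\hline
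\end{tabular}
\caption{Ingredients of the two proofs. The first three rows concern the main
theorem.}\label{tab}
\end{table}

\subsection{Related Work}

\paragraph{LMC and SGLD}
Differentiating the KL divergence within a step is the method of \citet{VW}.
Absorbing the drift into the Fisher divergence follows \citet{CELSZ}, and the
stationarity argument follows \citet{BCESZ}. Early bounds for non-convex SGLD
assumed dissipativity \citep{RRT,ZXG}. The observation that the noise enters only
through its conditional expectation given the old and the interpolated iterate is
due to \citet{DNR}. Their trajectory bounds extend the CLT of \citet{Zhai}, and
\citet{KN} use the same approach for midpoint methods. \citet{LW} obtain a higher
order in $\eta$ under stronger smoothness, bounded gradient errors and a warm
start. \citet{PWb} bound the Wasserstein bias of SGLD by a fourth moment of the
noise, for strongly convex $F$.

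\paragraph{Gaussian Convolutions}
We do not claim \eqref{eq:mask} as a new inequality. In dimension one it follows
by integrating the formula of \citet[Proposition~9]{GWSV} for the derivative of
the minimum mean square error. \citet{PWa} prove a fourth-moment bound on
$\mathcal W_2(U+Z,Z)$ by stochastic localization. \citet[Lemma~B.2]{Han} proves a
fourth-moment entropy bound by differentiating posterior moments and truncating.
These arguments follow the posterior as the signal strength varies. Ours works at
a single signal strength and takes no derivative. Its ingredients are classical.
Lower bounds on a risk through the Hellinger affinity go back to \citet{LeCam},
and both \citet{DNR} and \citet{LW} compare two independent copies of the noise.

\subsection{Notation and Organization}

We write $\|\cdot\|$ for the Euclidean norm, $\nm{W}=(\E\|W\|^2)^{1/2}$, and
$\ent$ for differential entropy. The Fisher divergence is
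$\FD{\mu}{\nu}=\E_\mu\|\nabla\log(\mu/\nu)\|^2$. Inside a divergence, a random
variable stands for its law. Sections~\ref{sec:prelim} and~\ref{sec:ass} fix the
setting. Section~\ref{sec:tech} states three lemmas, and Section~\ref{sec:res}
states their consequences. The proofs are in the appendices.

\section{Preliminaries}\label{sec:prelim}

\paragraph{SGLD}
Starting from $\hx_0$ with $\E\|\hx_0\|^2<\infty$, we study
\begin{equation}\tag{SGLD}
\hx_{k+1}=\hx_k-\eta\big(\nabla F(\hx_k)+N_k\big)+\sqrt{2\eta}\,\epsilon_k .
\end{equation}
Here $\E[N_k\mid\hx_{0:k}]=0$, and $\epsilon_k\sim\cN(0,I)$ is independent of
$(\hx_{0:k},N_k)$. The \emph{mini-batch} case is
\[
N_k=\frac1B\sum_{j=1}^B\big(\nabla f(\hx_k,\xi_{k,j})-\nabla F(\hx_k)\big),
\]
where the $\xi_{k,j}$ are fresh i.i.d.\ copies of a random variable $\xi$ with
$\E\nabla f(x,\xi)=\nabla F(x)$.

\paragraph{IPD and RBM}
Given forces $b^i_k$ and $\mathbf K^{ij}_k$ and a diffusion strength
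$\varsigma>0$, IPD moves $n$ particles by
\begin{equation}\tag{IPD}
x^i_{k+1}=x^i_k+\eta\, b^i_k(x^i_k)
+\frac\eta n\sum_{j=1}^n\mathbf K^{ij}_k(x^i_k,x^j_k)
+\varsigma\sqrt\eta\,\epsilon^i_k ,
\end{equation}
with independent standard Gaussians $\epsilon^i_k$. RBM replaces the average over
$j$ by an average over $B$ uniform indices. These are drawn with replacement,
independently for each particle and each step.

\section{Assumptions}\label{sec:ass}

\begin{assumption}[Smoothness]\label{as:smooth}
$\nabla F$ is $L$-Lipschitz.
\end{assumption}

\begin{assumption}[LSI]\label{as:lsi}
For some $\lambda>0$ and all $\mu$, $\FD{\mu}{\ps}\ge2\lambda\,\KL{\mu}{\ps}$.
\end{assumption}

\begin{assumption}[Fourth Moment]\label{as:four}
$\E\|N_k\|^4\le\sigma^4$ for $0\le k<K$.
\end{assumption}

Assumption~\ref{as:lsi} is the form of LSI used in the proof of \citet{DNR}, and
it follows from their definition with $\lambda=\lambda_{\mathsf{LSI}}$. In place
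of Assumption~\ref{as:four} they impose the following.

\begin{assumption}[Subgaussian Mini-Batches and Moment Growth]\label{as:dnr}
The noise is a mini-batch. For all $x$ and all $r>0$,
\[
\mathbb P\big(\|\nabla f(x,\xi)-\nabla F(x)\|\ge r\big)
\le2\exp\Big(-\frac{r^2}{2(M\|x\|+G)^2}\Big),
\]
and $\E\|\hx_k\|^4\le C_4d^2$ for $0\le k<K$.\footnote{\citet{DNR} list the
iterates from $k=1$, but their proof also applies the moment bound at $k=0$.}
\end{assumption}

We check in Appendix~\ref{app:cor} that Assumption~\ref{as:dnr} implies
Assumption~\ref{as:four} with
\begin{equation}\label{eq:sigma}
\sigma^4=384\,(M^4C_4d^2+G^4)/B^2 .
\end{equation}
This is the only role of the batch in the main theorem.

\section{Technical Results}\label{sec:tech}

\subsection{Masking Centered Noise}

The first lemma says that $U+Z$ reveals little about a small vector $U$. The
reason is that two nearby values of $U$ give almost the same law to $U+Z$, so the
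posterior variance is almost the prior variance. The proof is in
Appendix~\ref{app:mask}.

\begin{lemma}\label{lem:mask}
Let $\E U=0$ and $\E\|U\|^4<\infty$, and let $Z\sim\cN(0,I)$ be independent of
$U$. Then $\E\|\E[U\mid U+Z]\|^2\le2\,\E\|U\|^4$.
\end{lemma}

\subsection{Descent along an Explicit Curve}

Let $X$ and $g$ be square-integrable random vectors, and let $Z\sim\cN(0,I)$ be
independent of $(X,g)$. Define
\begin{equation}\label{eq:curve}
x_t=X-tg+\sqrt{2t}\,Z,\qquad \mu_t=\Law(x_t),\qquad H(t)=\KL{\mu_t}{\ps}.
\end{equation}
For $X=\hx_k$, $g=\nabla F(\hx_k)+N_k$ and $Z=\epsilon_k$, this curve runs from
$\hx_k$ at $t=0$ to $\hx_{k+1}$ at $t=\eta$. Its sample paths are smooth for
$t>0$, so the ordinary chain rule applies. Put
$v_t=\nabla\log(\mu_t/\ps)(x_t)$, so that $\nm{v_t}^2=\FD{\mu_t}{\ps}$.

\begin{lemma}\label{lem:flow}
Let Assumption~\ref{as:smooth} hold and let $H(0)<\infty$. Then $H$ is finite and
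locally absolutely continuous on $(0,\infty)$, and
$\limsup_{t\downarrow0}H(t)\le H(0)$. Moreover,
\begin{align}
v_t&=\nabla F(x_t)-\E[Z\mid x_t]/\sqrt{2t}&&\text{for }t>0,\label{eq:score}\\
H'(t)&=-\nm{v_t}^2+\E\langle v_t,\nabla F(x_t)-g\rangle&&\text{for a.e.\ }t>0.
\label{eq:deriv}
\end{align}
\end{lemma}

Identity \eqref{eq:score} is Tweedie's formula \citep{Efron}. We use it twice:
to derive \eqref{eq:deriv}, and to bound the drift in the next lemma. The proofs
are in Appendices~\ref{app:flow} and~\ref{app:descent}.

\begin{lemma}\label{lem:descent}
In the setting of Lemma~\ref{lem:flow}, let $g=\nabla F(X)+N$, where
$\E[N\mid X]=0$ and $\E\|N\|^4\le\sigma^4$. Then for a.e.\ $t\in(0,1/(6L)]$,
\[
H'(t)\le-\tfrac12\FD{\mu_t}{\ps}+9t\,(L^2d+\sigma^4).
\]
\end{lemma}

\section{Results for SGLD and RBM}\label{sec:res}

\subsection{Convergence of SGLD under Smoothness and LSI}

Integrating Lemma~\ref{lem:descent} gives our main bound
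(Appendix~\ref{app:thm}).

\begin{theorem}[Convergence under a Fourth Moment]\label{thm:main}
Let Assumptions~\ref{as:smooth}, \ref{as:lsi} and~\ref{as:four} hold, and let
$\eta\le1/(6L)$. Then
\[
\KL{\hx_K}{\ps}\le e^{-\lambda\eta K}\,\KL{\hx_0}{\ps}
+\frac{9\eta}{\lambda}\,(L^2d+\sigma^4).
\]
\end{theorem}

Substituting \eqref{eq:sigma} gives the main theorem of
\citet[Section~5.1]{DNR}; see Appendix~\ref{app:cor}.

\begin{corollary}[The Theorem of Das, Nagaraj and Raj]\label{cor:main}
Let Assumptions~\ref{as:smooth}, \ref{as:lsi} and~\ref{as:dnr} hold. For every
$B\ge1$ and $\eta\le\lambda/(6L^2)$,
\[
\KL{\hx_K}{\ps}\le e^{-\lambda\eta K}\,\KL{\hx_0}{\ps}+\frac{9L^2\eta d}{\lambda}
+\frac{3456\,\eta\,(M^4C_4d^2+G^4)}{\lambda B^2}.
\]
\end{corollary}

\paragraph{Comparison}
The original statement has an unspecified universal constant $C$ in place of $9$
and $3456$. It has the slower decay $e^{-\lambda\eta K/2}$, and the additional
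nonnegative term $CL\eta(M^2C_2d+G^2)/(\lambda B)$, where $C_2d$ bounds the second
moments of the iterates. It therefore follows from Corollary~\ref{cor:main}.

\paragraph{Oracle Complexity}
Treat $L,\lambda,M,C_4$ as constants, and suppose that $G=O(\sqrt d)$ and
$\KL{\hx_0}{\ps}=O(d)$. Take $B=\lceil\sqrt d\,\rceil$, $\eta\asymp\varepsilon/d$
and $K=\tilde O(d/\varepsilon)$. Then $\tilde O(d^{1.5}/\varepsilon)$ stochastic
gradients give KL error $\varepsilon$, as in \citet{DNR}.

\subsection{First Order Stationarity of Averaged SGLD}

Let $\mu_{k,t}$ be the law of the curve \eqref{eq:curve} in step $k$, and let
$\bar\mu=\frac1{K\eta}\sum_{k<K}\int_0^\eta\mu_{k,t}\,dt$. Together with
\eqref{eq:sigma}, the next theorem implies the result of
\citet[Section~5.2]{DNR}. Its proof is in Appendix~\ref{app:fd}.

\begin{theorem}[Stationarity]\label{thm:fd}
Let Assumptions~\ref{as:smooth} and~\ref{as:four} hold, and let $\eta\le1/(6L)$.
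Then
\[
\FD{\bar\mu}{\ps}\le\frac{2\,\KL{\hx_0}{\ps}}{K\eta}+9\eta\,(L^2d+\sigma^4).
\]
If also $\lambda_{\mathsf{PI}}\mathrm{Var}_{\ps}(\phi)\le\E_{\ps}\|\nabla\phi\|^2$
for all $\phi$, then
$\mathrm{TV}(\bar\mu,\ps)^2\le\FD{\bar\mu}{\ps}/(4\lambda_{\mathsf{PI}})$.
\end{theorem}

\subsection{Trajectory Bounds for SGLD and RBM}

The last result needs neither smoothness nor isoperimetry. Its proof is in
Appendix~\ref{app:path}.

\begin{theorem}[Trajectory Bounds]\label{thm:path}
In each part, the two algorithms have the same initial law and the same step size
$\eta>0$.
\begin{enumerate}
\item Under Assumption~\ref{as:four}, the iterates of SGLD and LMC satisfy
\[
\KL{\hx_{0:K}}{x_{0:K}}\le\tfrac14\,\eta^2K\sigma^4 .
\]
\item If $\|\mathbf K^{ij}_k\|\le M$ almost surely along the run of RBM, the joint
trajectories of all particles under RBM and IPD satisfy
\[
\KL{\hx^{1:n}_{0:K}}{x^{1:n}_{0:K}}\le\frac{48\,\eta^2M^4nK}{B^2\varsigma^4}.
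\]
\end{enumerate}
\end{theorem}

\paragraph{Comparison}
For SGLD, \citet[Section~5.3]{DNR} assume
$\|\nabla f(x,\xi)-\nabla F(x)\|\le M\|x\|+G$ and sixth moments of the iterates.
This implies Assumption~\ref{as:dnr}, so \eqref{eq:sigma} applies. Each of their
two bounds is a constant multiple of ours plus a term of order
$\eta^3(1+\log B)^2/B^4$. Their RBM bound also restricts the step size.

\section{Conclusion and Future Work}

The convergence of SGLD under LSI rests on one elementary fact, namely that a
Gaussian masks centered noise up to its fourth moment. We have not treated the
adaptive batch sizes or the covariance correction of \citet{DNR}. The latter
cancels the leading term in Theorem~\ref{thm:path}, so a proof in the present
style would need a version of Lemma~\ref{lem:mask} that is accurate to the next
order.

\appendix

\section{Convergence of SGLD under Smoothness and LSI}\label{app:main}

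\subsection{Proof of Lemma~\ref{lem:mask}}\label{app:mask}

Let $p_u$ be the density of $\cN(u,I)$, so that $Y=U+Z$ has density $p=\E\,p_U$.
Let $U'$ be an independent copy of $U$, and put $D=\|U-U'\|^2$. Given $Y=y$, the
law of $U$ is its prior law reweighted by $p_u(y)/p(y)$. A variance is half the
mean squared distance between two independent draws, so
\[
\E\big\|U-\E[U\mid Y]\big\|^2
=\frac12\,\E\Big[D\int\frac{p_U(y)\,p_{U'}(y)}{p(y)}\,dy\Big].
\]
Since $\int p=1$, the Cauchy--Schwarz inequality gives
\[
\int\frac{p_U\,p_{U'}}{p}\ \ge\ \Big(\int\sqrt{p_U\,p_{U'}}\Big)^2
=e^{-D/4}\ \ge\ 1-\frac D4 .
\]
As $U$ is centered, $\E\|U\|^2=\frac12\E D$. Therefore
\[
\E\big\|\E[U\mid Y]\big\|^2=\E\|U\|^2-\E\big\|U-\E[U\mid Y]\big\|^2
\le\tfrac18\,\E D^2\le2\,\E\|U\|^4 .\tag*{$\square$}
\]

\subsection{Proof of Lemma~\ref{lem:flow}}\label{app:flow}

Let $\varphi_t$ be the density of $\cN(0,2tI)$. For $t>0$ we have
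$\mu_t(y)=\E\,\varphi_t(y-X+tg)$. This density is positive and bounded, and $F$
grows at most quadratically, so $H(t)<\infty$.

\paragraph{The derivative}
The first derivatives of $\varphi_t(y-X+tg)$ in $(t,y)$ are $O(1+\|g\|)$, locally
uniformly in $t>0$. Hence $\mu_t(y)$ is $C^1$ in $(t,y)$, and we may differentiate
under the expectation. By Bayes' rule, a logarithmic derivative of $\mu_t$ is the
posterior mean of the same logarithmic derivative of the integrand:
\[
(\nabla\log\mu_t)(x_t)=-\frac{\E[Z\mid x_t]}{\sqrt{2t}},\qquad
(\partial_t\log\mu_t)(x_t)
=\E\Big[\frac{\|Z\|^2-d}{2t}-\frac{\langle Z,g\rangle}{\sqrt{2t}}\,\Big|\,x_t\Big].
\]
The first identity is \eqref{eq:score}. The second shows that
$(\partial_t\log\mu_t)(x_t)$ has mean zero. Along each sample path,
\[
\frac{d}{dt}\Big[\log\frac{\mu_t}{\ps}(x_t)\Big]
=(\partial_t\log\mu_t)(x_t)+\Big\langle v_t,\frac{Z}{\sqrt{2t}}-g\Big\rangle .
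\]
By the two identities, the $L^1$ norm of the right side is locally bounded in
$t>0$. Fubini's theorem shows that $H$ is locally absolutely continuous, with
$H'(t)=\E\langle v_t,Z/\sqrt{2t}-g\rangle$ a.e. Since $v_t$ is a function of
$x_t$, we may replace $Z/\sqrt{2t}$ by its conditional mean
$\nabla F(x_t)-v_t$. This is \eqref{eq:deriv}.

\paragraph{The endpoint}
Up to a constant, $H(t)=\E F(x_t)-\ent(x_t)$, and $\E F(x_t)\to\E F(X)$ as
$t\downarrow0$ by dominated convergence. In particular $\ent(X)$ is finite. Also
\[
\ent(X)+\ent(\sqrt{2t}\,Z)\ \le\ \ent(X,x_t)\ \le\ \ent(x_t)+\ent(x_t-X)
\ \le\ \ent(x_t)+\ent(\sqrt{2t}\,Z)+\tfrac t4\,\E\|g\|^2 .
\]
The first step is $\ent(x_t\mid X)\ge\ent(x_t\mid X,g)$. The second is
subadditivity for the pair $(x_t,x_t-X)$. The third is Gibbs' inequality
$\ent(W)\le-\E\log\varphi_t(W)$ for $W=x_t-X$. Thus
$\ent(x_t)\ge\ent(X)-O(t)$, and $\limsup_{t\downarrow0}H(t)\le H(0)$.
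\hfill$\square$

\subsection{Proof of Lemma~\ref{lem:descent}}\label{app:descent}

Write $v=v_t$, $\Delta=\nabla F(x_t)-\nabla F(X)$ and $m=\E[N\mid X,x_t]$. Since
$v$ is a function of $x_t$, \eqref{eq:deriv} gives
\begin{equation}\label{eq:split}
H'(t)=-\nm{v}^2+\E\langle v,\Delta-m\rangle
\le-\nm{v}^2+\nm{v}\big(\nm{\Delta}+\nm{m}\big).
\end{equation}

\paragraph{Noise error}
We have $x_t=X-t\nabla F(X)+\sqrt{2t}\,(U+Z)$ with $U=-\sqrt{t/2}\,N$. Apply
Lemma~\ref{lem:mask} conditionally on $X$ and average. This gives
$\frac t2\nm{m}^2\le\frac{t^2}2\sigma^4$, that is, $\nm{m}\le\sqrt t\,\sigma^2$.

\paragraph{Discretization error}
Smoothness gives the first bound below, and \eqref{eq:score} gives the second:
\[
\nm{\Delta}\le Lt\,\nm{\nabla F(X)}+Lt\sigma+L\sqrt{2td},\qquad
\nm{\nabla F(X)}\le\nm{\Delta}+\nm{v}+\sqrt{d/(2t)} .
\]
Substitute the second into the first and use $Lt\le1/6$:
\[
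\nm{\Delta}\le\tfrac15\nm{v}+\tfrac65Lt\sigma+\tfrac{13}5L\sqrt{td}.
\]
Moreover $\frac65Lt\sigma\le\frac12\sqrt{tL\sigma^2}\le\frac14\sqrt t\,(L+\sigma^2)$.

\medskip
Together, these bounds give $\nm{\Delta}+\nm{m}\le\frac15\nm{v}+R$, where
$R=\sqrt t\,(3L\sqrt d+\frac54\sigma^2)$. By \eqref{eq:split} and Young's
inequality,
\[
H'(t)\le-\tfrac45\nm{v}^2+R\,\nm{v}\le-\tfrac12\nm{v}^2+\tfrac56R^2
\le-\tfrac12\nm{v}^2+9t\,(L^2d+\sigma^4).\tag*{$\square$}
\]

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:thm}

We may assume $\KL{\hx_0}{\ps}<\infty$. By induction, each iterate is square
integrable and has finite KL divergence, so the lemmas apply in each step. Put
$\beta=9\eta(L^2d+\sigma^4)/\lambda$. Lemma~\ref{lem:descent} and LSI give
$H'\le-\lambda(H-\beta)$ a.e.\ on $(0,\eta]$. Hence $e^{\lambda t}(H(t)-\beta)$ is
nonincreasing there, and the endpoint bound in Lemma~\ref{lem:flow} yields
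\[
\KL{\hx_{k+1}}{\ps}-\beta\le e^{-\lambda\eta}\big(\KL{\hx_k}{\ps}-\beta\big).
\]
Iterating over $k=0,\dots,K-1$ proves the theorem.\hfill$\square$

\subsection{Proof of Corollary~\ref{cor:main}}\label{app:cor}

It suffices to check \eqref{eq:sigma} and the step size condition of
Theorem~\ref{thm:main}.

\paragraph{The fourth moment}
For i.i.d.\ centered vectors $W_1,\dots,W_B$,
\begin{equation}\label{eq:batch}
\E\Big\|\frac1B\sum_jW_j\Big\|^4
=\frac1{B^4}\sum_{i,j,l,r}\E\big[\langle W_i,W_j\rangle\langle W_l,W_r\rangle\big]
\le\frac{3\,\E\|W_1\|^4}{B^2}.
\end{equation}
Indeed, a term vanishes if some index occurs exactly once. At most $3B^2$ terms
remain, and each is at most $\E\|W_1\|^4$ by H\"older's inequality. Apply
\eqref{eq:batch} to the summands of $N_k$, conditionally on $\hx_k$. With
$u=M\|\hx_k\|+G$, each has conditional fourth moment at most
$\int_0^\infty8r^3e^{-r^2/(2u^2)}\,dr=16u^4$. Since
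$\E u^4\le8(M^4C_4d^2+G^4)$, this proves \eqref{eq:sigma}.

\paragraph{The step size}
We have $\lambda/(6L^2)\le1/(6L)$ by the standard fact that $\lambda\le L$. For
completeness, recall that LSI implies that $\ps$ has a finite second moment and
that $\mathcal W_2^2(\mu,\ps)\le\frac2\lambda\KL{\mu}{\ps}$ for all $\mu$
\citep{OV,BGL}. Take $Y\sim\ps$ and $a\ne0$ with
$\langle a,\E\nabla F(Y)\rangle\le0$. Then
\[
\|a\|^2\le\mathcal W_2^2(Y+a,Y)\le\tfrac2\lambda\,\E[F(Y+a)-F(Y)]
\le\tfrac L\lambda\|a\|^2 .\tag*{$\square$}
\]

\section{Stationarity and Trajectory Bounds}

\subsection{Proof of Theorem~\ref{thm:fd}}\label{app:fd}

Again assume $\KL{\hx_0}{\ps}<\infty$. Integrate Lemma~\ref{lem:descent} over each
step and sum. The KL terms telescope, leaving
\[
\sum_{k<K}\int_0^\eta\FD{\mu_{k,t}}{\ps}\,dt
\le2\,\KL{\hx_0}{\ps}+9K\eta^2(L^2d+\sigma^4).
\]
The map $\mu\mapsto\FD{\mu}{\ps}$ is convex, because $(a,b)\mapsto\|b\|^2/a$ is.
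This gives the first claim. For the second, Cauchy--Schwarz and the Poincar\'e
inequality give
\[
\mathrm{TV}(\bar\mu,\ps)^2\le1-\Big(\int\sqrt{\bar\mu\,\ps}\Big)^2
=\mathrm{Var}_{\ps}\big(\sqrt{\bar\mu/\ps}\,\big)
\le\frac{\FD{\bar\mu}{\ps}}{4\lambda_{\mathsf{PI}}}.\tag*{$\square$}
\]

\subsection{Proof of Theorem~\ref{thm:path}}\label{app:path}

Let $\gamma=\cN(0,I)$. The Gaussian LSI states that
$\KL{p}{\gamma}\le\frac12\FD{p}{\gamma}$ for every density $p$ \citep{Gross}. In
the notation of Appendix~\ref{app:mask}, differentiating $p=\E\,p_U$ gives
$\nabla\log(p/\gamma)(y)=\E[U\mid Y=y]$. So Lemma~\ref{lem:mask} yields
\begin{equation}\label{eq:klmask}
\KL{U+Z}{Z}\le\E\|U\|^4 .
\end{equation}

\paragraph{SGLD}
Given the past, a step of SGLD is a step of LMC with $\epsilon_k$ replaced by
$\epsilon_k+U_k$, where $U_k=-\sqrt{\eta/2}\,N_k$ is conditionally centered. By
the chain rule for KL divergence and \eqref{eq:klmask},
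\[
\KL{\hx_{0:K}}{x_{0:K}}
=\sum_{k<K}\E\,\KL{\Law(\epsilon_k+U_k\mid\hx_{0:k})}{\gamma}
\le\sum_{k<K}\E\|U_k\|^4\le\tfrac14\eta^2K\sigma^4 .
\]

\paragraph{RBM}
Here $\epsilon^i_k$ is replaced by $\epsilon^i_k+U^i_k$. Given the past,
$U^i_k$ is $\sqrt\eta/\varsigma$ times an average of $B$ i.i.d.\ centered vectors
of norm at most $2M$. By \eqref{eq:batch},
$\E\|U^i_k\|^4\le48\eta^2M^4/(B^2\varsigma^4)$. The $n$ perturbed Gaussians are
conditionally independent, so the chain rule gives a sum of $nK$ terms. Bounding
each by \eqref{eq:klmask} completes the proof.\hfill$\square$

\end{document}
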